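\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\A}{{\bf A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fc}{{\mathfrak c}}

\begin{document}

\title[A Uniform Unfolding of some Global Integrals]
{\bf A Uniform Unfolding of some Global Integrals related to the group $GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginzburg showed that a global integral over $GL_2$ which satisfies his dimension equation is a nonzero unipotent integral exactly when it contains an odd Eisenstein series. We give a simpler proof, which treats the classical groups and $GE_7$ together. It rests on one Fourier expansion and a count of dimensions. We also make explicit two conventions on which the statement depends.
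\end{abstract}

\maketitle

\section{\bf Introduction}

The usefulness of a Rankin--Selberg integral is decided by the way it unfolds. In \cite{G1}, Ginzburg lists a family of integrals over $GL_2$ which satisfy his dimension equation. Each integrand is a product of Fourier coefficients of automorphic forms on $GL_{2n}$, $GSp_{2n}$, $GSO_{2n}$ or $GE_7$. His main result, Theorems 1 and 2 of \cite{G1}, says that such an integral is a nonzero unipotent integral if and only if one of the forms is an odd Eisenstein series. In this paper we give one proof of both theorems.

The proof in \cite{G1} lists the induction data, finds the relevant Weyl elements row by row, and performs a chain of Fourier expansions in matrix coordinates. This is carried out for $GL_{2n}$, and the corresponding computations for the other groups are mostly left out. We use three observations instead. First, if the character is given by a nilpotent element $f$, then the relevant double cosets are the parabolic subalgebras which contain $f$. For a classical group these are just $f$-stable subspaces. Second, all the expansions are instances of one identity, Lemma \ref{exchange}. Third, every nontrivial term of that identity enlarges the orbit, while the dimension equation leaves room for at most one such step. The argument also gives the nonvanishing of the unfolded integral.

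Two points are tacit in \cite{G1}. The nonvanishing needs the convention on rational classes stated in section 2. The ``only if'' part concerns the induction data considered there, which we call standard. At the end of the paper we show that it can fail for other data.

The tools have a history. Lemma \ref{exchange} is a form of the root exchange of \cite{G-R-S}. The idea of organizing root exchange by deforming a grading is due to Gomez, Gourevitch and Sahi \cite{G-G-S}, and is developed in \cite{GGKPS}. Raising an orbit by an $SL_2$ in its stabilizer appears in \cite{J-L-S}. The use of graded parabolic subalgebras containing $f$ follows \cite{D-L-P}. For Lemma \ref{induced} compare \cite{G2}, and for $GL_n$ see \cite{Ca} and \cite{L-X}. Related double coset problems were recently treated, by explicit representatives, in \cite{H-V} and \cite{H-L}. We use none of the lemmas of \cite{G1}.

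Sections 2 and 3 fix the notation. Sections 4 and 5 contain the general lemmas, and in section 6 we unfold the integrals and prove the theorem.

\section{\bf The Basic Setup}

Let $F$ be a number field, $\A$ its ring of adeles, and $\psi$ a nontrivial character of $F\backslash\A$. Write $[K]=K(F)\backslash K(\A)$. We identify unipotent orbits with nilpotent ones, refer to \cite{C-M} for them, and write $\cO(f)$ for the geometric orbit of $f$. Automorphic representations are spaces of smooth forms. As in \cite{G1}, each $\pi$ is assumed to have a unique maximal orbit $\cO(\pi)$ which supports a Fourier coefficient, and $\dim\pi=\frac12\dim\cO(\pi)$.

Let $K$ be a split reductive group, with a nondegenerate invariant form $\langle\ ,\ \rangle$ on its Lie algebra $\fk$. A cocharacter $\lambda$ of the adjoint group defines a grading $\fk=\oplus\fk_i$. Put $V_\lambda=\exp(\oplus_{i\ge1}\fk_i)$. For $f\in\fk_{-1}(F)$ let
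$$\psi_f(v)=\psi(\langle f,\log v\rangle),\qquad
\varphi^{\lambda,f}(g)=\int_{[V_\lambda]}\varphi(vg)\psi_f^{-1}(v)\,dv .$$
We say that this coefficient is attached to $\cO(f)$. We quote two general facts, from \cite[Theorem C]{G-G-S} and \cite[Theorem B]{GGKPS}.

{\bf (F1)} If $\varphi^{\lambda,f}\ne0$ for some $\varphi\in\pi$, then $\cO(f)\le\cO(\pi)$.

{\bf (F2)} If $f\in\cO(\pi)$, then $\varphi^{\lambda,f}$ is nonzero on $\pi$ if and only if the usual coefficient, defined by an $\mathfrak{sl}_2$ triple through $f$, is nonzero on $\pi$. We then say that $\pi$ supports $f$.

Let $G=GL_2$, with center $Z$, Borel subgroup $B$ and unipotent radical $N$. Put $h(t)=\mathrm{diag}(t,1)$. In section 3 we recall the groups $H\supset G$, each with a pair $(\lambda,f)$ fixed by $G$. We write $V=V_\lambda$. For $1\le i\le l$ let $\pi_i$ be a representation of one of these groups, let $\varphi_i\in\pi_i$, and let $\phi_i$ be the restriction of $\varphi_i^{\lambda,f}$ to $G(\A)$. The integral is
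\begin{equation}\label{global}
I=\int_{Z(\A)G(F)\backslash G(\A)}\phi_1(g)\cdots\phi_l(g)\,dg .
\end{equation}
Here $\pi_1$ is cuspidal, some other $\pi_i$ is an Eisenstein series with $\mathrm{Re}(s)$ large, and the product of the central characters is trivial. In \cite{G1} the space of the $\phi_i$ is assumed to be nonzero and not one dimensional, in the sense that $SL_2(\A)$ does not fix it. Equivalently, it has a nonzero Whittaker coefficient.

Put $d_i=\dim\pi_i-\dim V$. The dimension equation is $\sum d_i=3$, and Tables 1 and 2 of \cite{G1} are the three cases
$$(d_1,\dots,d_l)=(2,1),\quad(1,2),\quad(1,1,1).$$

To unfold an Eisenstein series in $I$ is to split its defining sum into $G(F)V(F)$ orbits.

\begin{definition}[\cite{G1}]
The integral $I$ is unipotent if unfolding and Fourier expansions turn it into an iterated integral
\begin{equation}\label{unip}
\int_{Z(\A)N(\A)\backslash G(\A)}\ \prod_{i=1}^l\ \int_{R_i(\A)}\cL_i(rg)\psi_{R_i}(r)\,dr\,dg .
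\end{equation}
Here $R_i$ is a unipotent group with a character $\psi_{R_i}$, and $\cL_i$ is a coefficient of $\varphi_i$ attached to $\cO(\pi_i)$. For the unfolded series, induced from $\tau$, it is a coefficient of the section attached to $\cO(\tau)$.
\end{definition}

If every unfolding leaves the integration over $Z(\A)G(F)\backslash G(\A)$ intact, then in the terminology of \cite{G1} the integral is either zero or not unipotent.

\medskip
\noindent{\bf Convention.} Rational classes within an orbit are not distinguished in \cite{G1}. Accordingly, when $d_i=2$ and the group is $GSp$ or $GSO$, we understand that the class which defines $\cL_i$ is one which the representation supports. Otherwise \eqref{unip} is plainly zero. No convention is needed in the other cases with $d_i=2$, since the orbits of type $A$ and the orbits $E_6(a_1)$, $E_7(a_1)$ are single rational classes in the groups concerned.

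\section{\bf The Relevant Gradings}

The group $H$ is $GL_{2n}$, or $GSp_{2n}$ with $n$ odd, or $GSO_{2n}$ with $n$ even, or $GE_7$. Number the simple roots as in Bourbaki. Let $\beta_1,\dots,\beta_k$ be $\alpha_1,\alpha_3,\alpha_5,\dots$ for the classical groups, and $\alpha_2,\alpha_5,\alpha_7$ for $GE_7$. Let $\gamma_i$ be the simple root between $\beta_i$ and $\beta_{i+1}$. The grading $\lambda$ is zero on the $\beta_i$ and one on the other simple roots. It defines a parabolic subgroup $Q=LV$.

Let $\Sigma$ consist of the roots $\beta_i+\gamma_i$ and $\gamma_i+\beta_{i+1}$, together with the simple roots not named so far. Then $f$ is a sum of root vectors, one for each root in $-\Sigma$, and $2\lambda$ is neutral for $f$. The stabilizer of $f$ in $L$ is $G$, and its $SL_2$ is diagonal in the $SL_2$'s of the $\beta_i$. We identify $G$ with $GL_2$ so that $N$ lies in the negative root groups. Then $h(t)$ defines the grading
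$$\mu=-\tfrac12(\beta_1^\vee+\dots+\beta_k^\vee).$$
Its degrees are $0,\pm1$, and $\Sigma$ is a base for its centralizer. Let $(\nu,2\mu,\nu^-)$ be the $\mathfrak{sl}_2$ triple of $G$, with $\nu\in\mathrm{Lie}(N)$. Write $\fh_{i,j}$ for the part of $\lambda$-degree $i$ and $\mu$-degree $j$. The roots of $\fh_{0,-1}$ are the $\beta_i$, and those of $\fh_{1,-1}$ are the $\beta_i+\gamma_i+\beta_{i+1}$.

For a classical group the standard representation is $F^n\otimes F^2$. The element $f$ acts on the first factor by $v_i\mapsto v_{i+1}$. The group $G$ acts on $F^2=\langle\epsilon_+,\epsilon_-\rangle$, and $B$ fixes the line of $\epsilon_+$. For $GSp$ and $GSO$ the form pairs $v_i\otimes\epsilon_+$ with $v_{n+1-i}\otimes\epsilon_-$.

The orbit $\cO_0$ of $f$ is $(n,n)$ or $E_6$. The orbits above it are all even and form a chain $\cO_0<\cO_1<\dots<\cO_k$, with $\frac12\dim\cO_j=\dim V+j$. For $j\ge1$ they are
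$$(n+j,n-j)\ \text{ for }GL,\qquad (n+2j-1,n-2j+1)\ \text{ for }GSp,\ GSO,$$
and $E_7(a_2)$, $E_7(a_1)$, $E_7$ for $GE_7$. Thus $\cO(\pi_i)=\cO_{d_i}$.

\section{\bf On the Coefficients of Eisenstein Series}

In this section $(\lambda,f)$ may be any pair on $H$. Let $P=MU$ be a parabolic subgroup, and let $E$ be the Eisenstein series of a section $\xi$ of $Ind_{P(\A)}^{H(\A)}\tau\delta_P^s$. For a rational conjugate $P'=\gamma^{-1}P\gamma$ put $\xi_{P'}(g)=\xi(\gamma g)$, so that $E=\sum_{P'}\xi_{P'}$.

By the Bruhat decomposition, over any field each $V_\lambda$ orbit contains exactly one $P'=M'U'$ whose Lie algebra is graded. We take $M'$ graded as well. This orbit contributes zero to $E^{\lambda,f}$ unless $\psi_f$ is trivial on $V_\lambda\cap U'$. This says that $f\perp\fu'$, or that $f\in\fp'$. In that case the contribution is
\begin{equation}\label{term}
\Phi_{P'}(g)=\int_{(V_\lambda\cap P')(\A)\backslash V_\lambda(\A)}\xi_{P'}^{\lambda,f'}(vg)\psi_f^{-1}(v)\,dv .
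\end{equation}
Here $f'$ is the projection of $f$ to $\fm'$, and the inner coefficient is taken on $M'$. The domain may be replaced by the unipotent group $(V_\lambda\cap\bar U')(\A)$, where $\bar U'$ is opposite to $U'$.

The first lemma says that the terms of an unfolding do not cancel.

\begin{lemma}\label{cancel}
Let $J$ be the part of $E^{\lambda,f}(g)$, or of $I$, which comes from an $S(F)$-stable set $\Omega$ of conjugates of $P$. Here $S=V_\lambda$, or $S=GV$, respectively. Suppose that $J=0$ for all $\xi$. Then the part of $J$ coming from each Bruhat cell of the parabolic subgroup with radical $V_\lambda$ is zero. If $S=V_\lambda$, or if $\Omega$ is one orbit, then the inner integral over $S\cap P'$ is zero for each $P'\in\Omega$.
\end{lemma}

\begin{proof}
If $u$ is a smooth function on the compact space $P(\A)\backslash H(\A)$, then $u\xi$ is again a section. By absolute convergence $J(u\xi)=\int u\,d\sigma$ for a finite complex measure $\sigma$. Hence $\sigma=0$. The $S(F)$ orbit of $P'$ contributes to $\sigma$ a measure carried by the $S(\A)$ orbit of $P'$, whose density is the inner integral. Points of different Bruhat cells have disjoint adelic orbits. When $S=V_\lambda$, so do different graded points.
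\end{proof}

\begin{lemma}\label{induced}
If $\cO(E)\ge\cO_0$, then $\cO(E)$ is the orbit $\cO$ induced from $\cO(\tau)$. In particular $\dim E=\dim\tau+\dim U$.
\end{lemma}

\begin{proof}
If \eqref{term} is not zero, then $f\in\overline{\cO(\tau)}+\fu'$ by (F1). Hence $\cO(E)\le\cO$, and so $\cO$ is even.

Conversely, let $\tau$ support $f'\in\cO(\tau)$. Choose a rational $f\in(f'+\fu)\cap\cO$, and let $2\lambda$ be neutral for $f$. Since $\dim\cO=\dim\cO(\tau)+2\dim U$, see \cite[Theorem 7.1.1]{C-M}, only finitely many conjugates $P'$ satisfy $f\in\cO(\tau)+\fu'$. The torus $\lambda$ is connected and permutes them, so it fixes $P$. Thus $P$ is graded. Its inner coefficient in \eqref{term} is nonzero by (F2), and $E^{\lambda,f}\ne0$ by Lemma \ref{cancel}.
\end{proof}

\section{\bf On one Fourier Expansion}

Let $\lambda,\mu$ be commuting gradings of $\fk$, where $\mu$ has degrees $0,\pm1$. Let $f\in\fk_{-1,0}(F)$, and let $X$ be the abelian group $\exp\fk_{1,-1}$.

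\begin{lemma}\label{exchange}
Assume that $\mathrm{ad}f:\fk_{1,-1}\to\fk_{0,-1}$ is injective, and let $\fc$ be a complement to its image.

{\bf a)} We have the absolutely convergent expansion
\begin{equation}\label{exp}
\varphi^{\lambda,f}(g)=\sum_{y\in\fc(F)}\int_{X(\A)}\varphi^{\lambda+\mu,f+y}(xg)\,dx ,
\end{equation}
and for $z\in\fk_{0,1}(\A)$,
\begin{equation}\label{equiv}
\varphi^{\lambda+\mu,f+y}(xe^zg)=\psi(\langle y+[f,\log x],z\rangle)\,\varphi^{\lambda+\mu,f+y}(xg).
\end{equation}

{\bf b)} If $y\in\fc$ is not zero, then $\cO(f+y)>\cO(f)$. The difference of dimensions is at least the rank of the form $\langle y,[\ ,\ ]\rangle$ on the centralizer $\fk^f$.

{\bf c)} Suppose that $\fk$ is simple, that $f$ is the sum of the negative simple root vectors of the centralizer of $\mu$, and that $X$ is trivial. Then $f+y$ is regular for $y\neq0$.
\end{lemma}

\begin{proof}
Let $C=V_\lambda\cap V_{\lambda+\mu}$. Then $V_\lambda=CX$ and $V_{\lambda+\mu}=C\exp\fk_{0,1}$, and $\psi_f$ is a character of both groups. Expanding the coefficient over $[C]$ along the abelian group $[\exp\fk_{0,1}]$ gives
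$$\varphi^{\lambda,f}(g)=\int_{[X]}\ \sum_{y\in\fk_{0,-1}(F)}\varphi^{\lambda+\mu,f+y}(xg)\,dx .$$
The group $X$ centralizes $\lambda+\mu$, and $\mathrm{Ad}(x^{-1})(f+y)=f+y+[f,\log x]$. This gives \eqref{equiv}. It also lets us collapse the sum over the image of $\mathrm{ad}f$ with the integral, which gives \eqref{exp}.

The elements $f+ty$ with $t\ne0$ are conjugate under $\mu$, so $\cO(f+y)\ge\cO(f)$. The dimension of $\cO(f+ty)$ is the rank of $\langle f+ty,[\ ,\ ]\rangle$. For generic $t$ this is at least the rank at $t=0$ plus the rank of $\langle y,[\ ,\ ]\rangle$ on the radical $\fk^f$. Since $y\notin[f,\fk]$, some $z\in\fk^f\cap\fk_{0,1}$ has $\langle y,z\rangle\ne0$. As $[\mu,z]=z$, the last rank is positive.

In part {\bf c)}, the positive simple root vectors of the centralizer of $\mu$ send $y$ into $\fk_{1,-1}=0$. So $y$ is the highest weight vector in $\mu$-degree $-1$, which is the remaining negative simple root vector of $\fk$.
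\end{proof}

Return to the notation of section 3. For $c\ge0$ we apply the lemma to the gradings $\lambda+c\mu$ and $\mu$, with $X_c=\exp\fh_{c+1,-1}$. By $\mathfrak{sl}_2$ theory $\mathrm{ad}f$ is injective, and we may take for $\fc$ the highest weight vectors in $\fh_{c,-1}$.

For the classical groups, $\oplus_i\fh_{i,-1}$ consists of the $A\otimes\nu^-$, where $A$ is any operator on $F^n$ for $GL$, and a self-adjoint one for $GSp$ and $GSO$. The highest weight vectors are $e^c\otimes\nu^-$, where $e$ is the raising operator, and $c$ is even in the self-adjoint case. For $GE_7$ the module is $27=1+9+17$. So in all cases there is one highest weight vector $y_j$ in each degree $c=(j-1)\delta$, $1\le j\le k$, and there are no others. Here $\delta=1,2,2,4$ for the four families. Put $f_j=f+y_j$, with $\langle y_1,\nu\rangle=1$.

\begin{lemma}\label{fourier}
We have $f_j\in\cO_j$. Let $\phi=\varphi^{\lambda,f}$ with $\varphi\in\pi$.

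{\bf a)} The coefficients of $\phi$ along $N$ with characters $\psi^{\pm1}$ are
$$\cW^{\pm}(g)=\int_{X_0(\A)}\varphi^{\lambda+\mu,f\pm y_1}(xg)\,dx .$$

{\bf b)} Let $\pi$ be cuspidal. If $\cO(\pi)=\cO_1$, the constant term of $\phi$ along $N$ is zero. If $\cO(\pi)=\cO_2$, then with $\cL=\varphi^{\lambda+(\delta+1)\mu,f_2}$ it is
\begin{equation}\label{const}
\int_{X_0(\A)}\cdots\int_{X_{\delta-1}(\A)}\ \sum_{t\in F^*}\int_{X_\delta(\A)}\cL(h(t)x_\delta\cdots x_0g)\,dx_\delta\cdots dx_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $c=(j-1)\delta$. In the classical groups $f$ and $e^c\otimes\nu^-$ have nonnegative entries, so $f_j^{n+c}$ maps $v_1\otimes\epsilon_+$ to a nonzero multiple of $v_n\otimes\epsilon_-$. The next power is zero by the grading. Since $\cO(f_j)>(n,n)$, we get $\cO(f_j)=(n+c+1,n-c-1)=\cO_j$.

In $GE_7$, the element $f_j$ lies in the nilradical opposite to $V_{\lambda+(c+1)\mu}$, of dimension $\dim V+j$. Hence $\cO(f_j)\le\cO_j$. Equality holds for $j=1$ and $j=3$ by parts {\bf b)} and {\bf c)} of Lemma \ref{exchange}. For $j=2$ take $z\in\fh^f\cap\fh_{-4,1}$ with $\langle y_2,z\rangle\ne0$, and put $z'=[\nu^-,z]$. Among $\mu,z,\nu,z'\in\fh^f$, the only brackets of bidegree $(-4,1)$ are $[\mu,z]=z$ and $[\nu,z']=2z$. So the rank in Lemma \ref{exchange} is at least four, and again we have equality.

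By \eqref{equiv} with $z$ a multiple of $\nu$, the expansion \eqref{exp} for $c=0$ is the Fourier expansion along $N$. This proves {\bf a)}, and the constant term is the term $y=0$. Expand this term successively with $c=1,2,\dots$. By (F1), nonzero multiples of $y_j$ contribute only if $\cO_j\le\cO(\pi)$. For large $c$, the coefficient $\varphi^{\lambda+c\mu,f}$ contains the constant term along $\exp(\oplus_i\fh_{i,1})$, and is zero by cuspidality. Only the terms $y=ty_2$ with $t\in F^*$ remain, and these are the translates of $\cL$ by $h(t)$.
\end{proof}

\section{\bf Unfolding the Global Integrals}

We take inducing parabolic subgroups to contain the negative Borel subgroup. Call $P=MU$ {\sl even} if $L\subset M$, and {\sl odd} otherwise. An Eisenstein series is odd if, possibly by induction in stages, it is induced from an odd parabolic subgroup, which may then be taken maximal. This agrees with \cite{G1}. (Of the two Levi subgroups $GL_n$ of $GSO_{2n}$, one is odd. Neither occurs among the data listed in \cite[Lemma 2]{G1}.)

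\subsection{\bf The double cosets}

Let $P$ be the maximal parabolic subgroup which omits $\alpha_r$, and let $\varpi=\varpi_r$ be the fundamental coweight. For $\chi$ in the Weyl orbit of $\varpi$, let $P_\chi=M_\chi U_\chi$ be given by the roots with $\chi\le0$, so that $P=P_\varpi$. Call $\chi$ {\sl admissible} if it is nonnegative on $\Sigma$ and on the $\beta_i$. This means that $f\in\fp_\chi$ and $B\subset P_\chi$. Let $f_\chi$ be the projection of $f$ to $\fm_\chi$, and let $\cO_\chi$ be its orbit, viewed as an orbit of $M$.

\begin{lemma}\label{cosets}
Every graded $P'$ with $f\in\fp'$ is $G(F)$-conjugate to $P_\chi$ for exactly one admissible $\chi$. The group $G_\chi=G\cap P_\chi$ is $G$ if $P$ is even and $\chi=\varpi$, and is $B$ otherwise.
\end{lemma}

\begin{proof}
A graded $P'$ is $L(F)$-conjugate to exactly one $P_\chi$ with all $\chi(\beta_i)\ge0$. This gives uniqueness. We have $G_\chi=G$ exactly when all $\chi(\beta_i)=0$, and an admissible $\chi$ with this property is dominant. It remains to prove existence.

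In a classical group, $P'$ is the stabilizer of an $f$-stable subspace $Y=\oplus\, v_i\otimes Y_i$. Thus $Y_1\subset\dots\subset Y_n\subset F^2$. All the lines among the $Y_i$ coincide, and $G(F)$ moves this line to that of $\epsilon_+$. Then $Y$ is spanned by the last $a$ vectors $v_i\otimes\epsilon_+$ and the last $b$ vectors $v_i\otimes\epsilon_-$, with $a\ge b$. Its stabilizer is an admissible $P_\chi$.

In $GE_7$, the $L$ orbit of $P'$ is a product of projective lines, one for each $\beta_i$ with $\chi(\beta_i)>0$. We must show that the coordinates of $P'$ are equal. The condition $f\in\fp'$ defines a closed $G$-stable subset, which contains the unique $B$-fixed point $P_\chi$. So $\chi$ is admissible, and among the simple roots it can be negative only on $\gamma_1=\alpha_4$ and $\gamma_2=\alpha_6$.

If $\chi(\gamma_i)<0$, then the coordinates $i$ and $i+1$ both occur. The root $\gamma_i$ generates an $L$ module $F^2\otimes F^2$, on which $\langle f,\cdot\rangle$ is the determinant. The product of the two lines lies in $\fu'$, so the lines are equal. This settles the case where $\chi$ is negative on both $\alpha_4$ and $\alpha_6$. If it is negative on neither, then $\chi=\varpi$ and there is at most one coordinate.

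If $\chi$ is negative on $\alpha_6$ only, then $s_6\chi$ is dominant. If it is negative on $\alpha_4$ only, it becomes dominant after applying $s_4$, and then $s_3$ and $s_1$ as long as they are needed. The result is $\varpi$, and it is positive on the last root used. Hence $\chi$ is one of
\begin{equation}\label{four}
s_6\varpi_6,\qquad s_4\varpi_4,\qquad s_4s_3\varpi_3,\qquad s_4s_3s_1\varpi_1 .
\end{equation}
The first vanishes on $\alpha_2$ and the others on $\alpha_7$, so there is no third coordinate.
\end{proof}

Define the {\sl excess} of an orbit $\cO$ of $M$ to be $\frac12\dim\cO+\dim U-\dim V$. The regular orbit has excess $k$. For the classical groups we read $\cO_\chi$ from the action of $f$ on $Y$ and on $F^{2n}/Y$ or $Y^\perp/Y$:
$$\begin{array}{lll}
GL_{2n}: & \cO_\chi=(a,b)\times(n-b,n-a), & \text{excess } a-b,\\[2pt]
GSp_{2n},\ GSO_{2n}: & \cO_\chi=(a,b)\times(m,m),\ \ m=n-a-b, & \text{excess } \lceil (a-b)/2\rceil .
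\end{array}$$
Here $a+b$ is fixed by $P$, and so is the parity of $b$ for $GSO$ with $m=0$. The smallest value of $a-b$ gives $\chi=\varpi$.

For $GE_7$ write $\chi=w^{-1}\varpi$. Since $\chi$ is dominant for $\Sigma$, it is determined by the orbit of $w\mu$ under the Weyl group of $M$. The $w\mu$ are the weights of the $56$ dimensional representation, so these orbits are its irreducible constituents under $M$. The element $f_\chi$ is regular in the Levi subgroup of $M$ which fixes $w\mu$. Admissibility gives $\langle\varpi,w\mu\rangle\le0$, and the value for $\chi=\varpi$ is $0$ or $-\frac12$. Table 1 lists these constituents, starting from the middle one, and then the orbits in the same order. The first three rows are the odd ones.

\begin{table}[ht]
\begin{center}\scriptsize
\begin{tabular}{|c|l|l|l|l|l|}
\hline
$r$ & $M$ & dimensions & $\cO_\varpi$ & others of excess $1$ & excess $\ge2$\\ \hline
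2 & $A_6$ & $21,\ 7$ & $(52)$ & & $(61)$\\
5 & $A_4A_2$ & $5{\cdot}3,\ 10{\cdot}1,\ 1{\cdot}3$ & $(41)(21)$ & $(32)(3)$ & $(5)(21)$\\
7 & $E_6$ & $27,\ 1$ & $D_5$ & & $E_6$\\ \hline
1 & $D_6$ & $32,\ 12$ & $(66)$ & $(91^3)$ & \\
3 & $A_1A_5$ & $1{\cdot}20,\ 2{\cdot}6,\ 1{\cdot}6$ & $(2)(33)$ & $(1^2)(51)$ & $(2)(51)$\\
4 & $A_2A_1A_3$ & $1{\cdot}2{\cdot}6,\ 3{\cdot}1{\cdot}4,\ 3{\cdot}2{\cdot}1,\ 1{\cdot}1{\cdot}4$ & $(3)(1^2)(22)$ & $(21)(2)(31),\ (21)(1^2)(4)$ & $(3)(2)(31)$\\
6 & $D_5A_1$ & $10{\cdot}2,\ 16{\cdot}1,\ 1{\cdot}2$ & $(71^3)(1^2)$ & $(55)(2)$ & $(91)(1^2)$\\ \hline
\end{tabular}
\bigskip\caption{}
\end{center}
\end{table}

In all cases the $\cO_\chi$ are distinct, and have positive excess when $G_\chi=B$. For odd $P$ the excess of $\cO_\varpi$ is one.

\subsection{\bf The surviving term}

Let $\pi_l=E$ be induced from $(P,\tau)$, and put $d=d_l$. By Lemma \ref{induced}, $\cO(\tau)$ has excess $d$. Write $\Phi_\chi$ for the function \eqref{term} of $P_\chi$. By Lemma \ref{cosets},
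\begin{equation}\label{sum}
I=\sum_\chi I_\chi,\qquad I_\chi=\int_{Z(\A)G_\chi(F)\backslash G(\A)}\phi_1(g)\cdots\phi_{l-1}(g)\Phi_\chi(g)\,dg .
\end{equation}

We apply Lemma \ref{exchange} to $M_\chi$. Regard the $\beta_i$ as the vertices of a path, and the roots $\beta_i+\gamma_i+\beta_{i+1}$ as its edges. By admissibility, if $\chi$ vanishes on an edge then it vanishes on both ends. So the vertices and edges in $M_\chi$ form a subgraph, and $\mathrm{ad}f_\chi$ sends each edge to a combination of its two ends with nonzero coefficients. This map is injective, and $\fc$ is spanned by one vertex from each connected component. Inserting \eqref{exp} in \eqref{term}, and using \eqref{equiv} for the projection of $\nu$ to $\fm_\chi$, we get
$$\Phi_\chi=\sum_{y\in\fc(F)}\Phi_{\chi,y},\qquad \Phi_{\chi,y}(e^{t\nu}g)=\psi(t\langle y,\nu\rangle)\Phi_{\chi,y}(g).$$
By (F1), $\Phi_{\chi,y}=0$ unless $\cO(f_\chi+y)\le\cO(\tau)$. Adding $y$ strictly enlarges the orbit in each simple factor where $y$ has a nonzero component.

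Call an even datum $(P,\tau)$ {\sl standard} unless one of the following holds.

{\bf (i)} $H$ is $GSp$ or $GSO$, and the orbit of $\tau$ on the symplectic or orthogonal factor of $M$ is $(m,m)$ with $m>0$.

{\bf (ii)} $H=GE_7$ and $\cO(\tau)\not\ge\cO_\varpi$.

\noindent All the even data listed in \cite[Lemma 2]{G1} are standard. The data in (ii) do not support the coefficient given by the open double coset. Data with this defect are set aside in the proof of \cite[Theorem 2]{G1}.

\begin{lemma}\label{survive}
{\bf a)} Let $P$ be odd and $d=1$. Then exactly one $\Phi_\chi$ is nonzero. It is left $N(\A)$-invariant, and $\cO_\chi=\cO(\tau)$.

{\bf b)} Let $P$ be odd and $d=2$. Then $I=I_\varpi$. The coefficient of $\Phi_\varpi$ along $N$ with character $\psi^{-1}$ is a single $\Phi_{\varpi,y}$, and $\cO(f_\varpi+y)=\cO(\tau)$.

{\bf c)} Let $(P,\tau)$ be even and standard. Then $I_\chi=0$ for $\chi\ne\varpi$. If $d=1$, then already $\Phi_\chi=0$.
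\end{lemma}

\begin{proof}
Let $d=1$ and $G_\chi=B$. Comparing excesses, $\Phi_{\chi,y}\ne0$ forces $y=0$ and $\cO_\chi=\cO(\tau)$. The $\cO_\chi$ are distinct and $\phi_l\ne0$, so {\bf a)} follows. For even $P$, the lists show that an $\cO_\chi$ of excess one is never the orbit of a standard datum. This gives {\bf c)} for $d=1$.

Let $d=2$. Then $l=2$, and $\phi_1$ has zero constant term by Lemma \ref{fourier}. Suppose that $I_\chi\neq0$ with $\chi\ne\varpi$. Then some $y\ne0$ contributes. Hence $\cO_\chi$ has excess one and $\cO(f_\chi+y)=\cO(\tau)$. We claim that the datum is even and not standard.

If $H$ is classical, the list shows that it is $GSp$ or $GSO$, with $m>0$ and $a-b=2$. So $P$ is even. The two chains of $Y^\perp/Y$ are centered in degrees $\pm1$. The grading on this factor is therefore the one denoted $\lambda+2\mu$ in section 5. By Lemma \ref{fourier}, a component of $y$ there would raise the excess by two. So there is no such component, and (i) holds.

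If $H=GE_7$, then $M_\chi$ contains a vertex, so $\chi$ is in \eqref{four} and $P$ is even. The vertex is unique and is fixed by the reflections in \eqref{four}. It thus lies in the factor $D_5$, $A_3$, $A_5$ or $D_6$ respectively. By Lemma \ref{exchange} {\bf c)}, $f_\chi+y$ is regular in that factor. For $r=6,1$, Table 1 shows that it is then regular in $M$, of excess three, which is impossible. For $r=4,3$ it is not regular in the first factor, whereas $\cO_\varpi$ is. So (ii) holds. This proves the claim, and with it {\bf c)} and the first part of {\bf b)}.

Finally let $P$ be odd and $d=2$. Then $\cO_\varpi<\cO(\tau)$. For classical $H$ this holds because some $\cO_\chi\le\cO(\tau)$ and $\cO_\varpi$ is the smallest. For $GE_7$ it holds by Table 1, since $\cO(\tau)$ is subregular. The two orbits differ in exactly one simple factor $K$, so only $y\in\fk$ can contribute.

Since $\cO_\varpi$ has excess one, $\frac12\dim\cO_\varpi=\dim(V\cap M)$. In each simple factor the left side is at most the right side, so equality holds in each. As $f_\varpi$ is not regular in $K$, this factor contains vertices. They form one component, so $\fc\cap\fk$ is a line, and it contains exactly one $y$ with $\langle y,\nu\rangle=-1$. Passing from $\lambda$ to $\lambda+\mu$ enlarges the nilradical in $K$ by one dimension. Hence $\cO(f_\varpi+y)$ has excess exactly two. The orbits of $K$ above that of $f_\varpi$ form a chain, being partitions with at most two parts or $D_5<E_6(a_1)<E_6$. Therefore $\cO(f_\varpi+y)=\cO(\tau)$.
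\end{proof}

\subsection{\bf The theorem}

We can now prove Theorems 1 and 2 of \cite{G1}.

\begin{theorem}\label{main}
Let $I$ be an integral \eqref{global} which satisfies the dimension equation. Each of the groups may be classical or $GE_7$.

{\bf a)} If one of the representations is an odd Eisenstein series, then $I$ is a nonzero unipotent integral.

{\bf b)} Suppose that none is odd, and that the data on the maximal parabolic subgroups from which the Eisenstein series are induced are standard. Then in every unfolding only the open double coset contributes, and its inner integral is a period over $Z(\A)G(F)\backslash G(\A)$. Thus $I$ is not a nonzero unipotent integral.
\end{theorem}

\begin{proof}
{\bf a)} We may assume that $\pi_l$ is induced from an odd maximal $P$. By Lemma \ref{survive}, $I$ is a single $I_\chi$, with $G_\chi=B$. If $d_1=1$, then $\phi_1(g)=\sum_{t\in F^*}\cW_1^+(h(t)g)$ by Lemma \ref{fourier}. We collapse this sum and integrate over $[N]$. If $d_1=2$, then $\Phi_\chi$ is $N(\A)$-invariant. We replace $\phi_1$ by its constant term \eqref{const} and collapse the sum there. Thus $I$ is the integral over $Z(\A)N(\A)\backslash G(\A)$ of
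$$\cW_1^+(g)\cW_2^-(g)\Phi_\chi(g),\qquad \cW_1^+(g)\Phi_{\varpi,y}(g),\qquad
\int_{(X_0\cdots X_\delta)(\A)}\cL(xg)\,dx\ \Phi_\chi(g)$$
in the cases $(1,1,1)$, $(1,2)$ and $(2,1)$. By Lemmas \ref{fourier} and \ref{survive}, each has the form \eqref{unip}.

To justify the collapsing, write $g=h(t)g_0$ with $g_0$ in a maximal compact subgroup. Since $\chi$ is positive on some $\beta_i$, we have $\delta_{P_\chi}(h(t))=|t|^\kappa$ with $\kappa>0$. So the factors other than the first are $O(|t|^{\kappa\mathrm{Re}(s)}(|t|+|t|^{-1})^C)$, with $C$ independent of $s$. The function $\cW_1^+(h(t)g_0)$ is bounded by a Schwartz function of $t$, which settles the case $d_1=1$.

For $d_1=2$, conjugate the $x_c$ to the right of $h(t)$. By \eqref{equiv} and smoothness, for $x\in X_c(\A)$ the function $\varphi_1^{\lambda+(c+1)\mu,f+y}(h(t)x)$ is bounded by a Schwartz function of $ty+[f,\log x]$. It also decreases rapidly as $|t|\to\infty$, with constants polynomial in $x$. This is because $\varphi_1$ is cuspidal, and $h(t)$ multiplies the measure of $V_{\lambda+(c+1)\mu}(\A)$ by a positive power of $|t|$. So Fubini's theorem moves the $t$ integration inside the integrals over $X_0,X_1,\dots$, one at a time, until it meets the sum over $F^*$. In this case \eqref{unip} is understood with $t$ innermost.

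Suppose that $I=0$ for all data. By Lemma \ref{cancel} we may drop the integrations over $g_0$ and over $v$ in \eqref{term}. The remaining integrations are removed from the outside in. Indeed, by \eqref{equiv}, translating the data multiplies the integrand by an arbitrary additive character of the outermost variable, and the Fourier transform is injective. For $d_1=1$ we translate $\varphi_1$ by $N(\A)$ to remove $t$. For $d_1=2$ we translate it by $\exp\fh_{-c,1}(\A)$ to remove $x_c$, and at $c=\delta$ the pair $(x_\delta,t)$. In the case $(1,2)$ we also translate $\xi$ by $\exp\fm_{0,1}(\A)$, to remove the integration over $X$ in $\Phi_{\varpi,y}$.

We conclude that $\prod\cL_i(1)=0$ for all data. But if $d_i=1$, then $\cL_i\ne0$ because $\cW_i^\pm\neq0$, or because $\Phi_\chi\ne0$. If $d_i=2$, then $\cL_i\ne0$ by (F2) and the convention of section 2. This is a contradiction.

{\bf b)} Let $E$ be unfolded along any $P$ from which it is induced. Then $L\subset M$. If $P$ is maximal, only the open cell $PQ$ contributes, by Lemma \ref{survive} {\bf c)}. In general, any other cell $PwQ$ lies in a non-open cell for some maximal parabolic subgroup containing $P$. That cell contributes zero for all sections, and hence so does $PwQ$, by Lemma \ref{cancel}. The open cell is a single $V$ orbit, and $G\subset M$ normalizes $\bar U\subset V$. With $f'$ the projection of $f$ to $\fm$, we get
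$$I=\int_{\bar U(\A)}\ \int_{Z(\A)G(F)\backslash G(\A)}\phi_1(g)\cdots\phi_{l-1}(g)\,\xi^{\lambda,f'}(gu)\,dg\ \psi_f^{-1}(u)\,du .$$
If two Eisenstein series occur, then both have $d=1$. The other cells then contribute zero already to the functions $\phi_i$. So unfolding both series also leaves the period intact.
\end{proof}

We end by showing that part {\bf b)} can fail for data which are not standard. In both examples $d=1$ and $\cO(\tau)=\cO_\chi$ for some $\chi\ne\varpi$. So $I=I_\varpi+I_\chi$, and the proof of {\bf a)} shows that $I_\chi$ is a nonzero unipotent integral.

For (i), take $H=GSp_6$, $M=GL_2\times GSp_2$ and $\tau=\tau_1\otimes1$. Let $F=\mathbb Q$, and let $\pi_1,\pi_2,\tau_1$ all be generated by the cusp form of weight $12$. The period in $I_\varpi$ is their triple product, which is zero because the weights are balanced.

For (ii), take $r=3$. Let $\tau$ be trivial on the factor $A_1$. On the factor $A_5$ let it be an Eisenstein series induced from a character of $GL_2$ and a cusp form on $GL_4$. Then $\cO(\tau)=(1^2)(51)$, and $E$ is not odd, even by stages. Here $\Phi_\varpi=0$ by (F1).

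\end{document}
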